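\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\en}{\mathit{en}}
\newcommand{\ex}{\mathit{ex}}
\newcommand{\En}{\mathit{En}}
\newcommand{\Ex}{\mathit{Ex}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Polynomial Time Algorithms for\\ Recursive Markov Chains with a Product Measure\\ and Random Walks on Pushdown Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the termination probabilities of a recursive Markov chain, with any number of entries and exits, can be approximated within $2^{-j}$ in time polynomial in $j$ and the input size, provided the chain is given together with a rational subinvariant measure of product form. Almost sure termination is then also decidable in polynomial time. Both bounds hold on Turing machines. For unrestricted chains both problems are PosSLP-hard.

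It follows that hitting probabilities can be approximated, and recurrence decided, in polynomial time for the random walk on any undirected or Eulerian pushdown graph.
\end{abstract}

\section{Introduction}

Many infinite Markov chains have a finite recursive description. Examples include multi-type branching processes, quasi-birth-death processes (QBDs), random walks on free groups, and random walks on the context-free graphs of Muller and Schupp \cite{MS}. All of them are \emph{recursive Markov chains} (RMCs) \cite{EY} or, equivalently, probabilistic pushdown automata \cite{EKM}. An RMC consists of finitely many finite chains, called components, which call one another through designated entries and return through designated exits. Its basic quantities are the \emph{termination probabilities}: from a given vertex, the probability of eventually leaving the current component by a given exit.

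For general RMCs, any nontrivial approximation of these probabilities is as hard as PosSLP \cite{EY}, the problem that captures polynomial time with unit-cost arithmetic \cite{ABKM}. The hard instances are directed in an essential way. This leaves the question whether the hardness persists for the walks of classical probability theory, such as simple random walk on an \emph{undirected} pushdown graph.

The main numerical obstacle certainly persists. Consider the least solution of
\[
x_i=\tfrac12x_i^2+\tfrac12x_{i-1},\qquad i=1,\dots,n .
\]
If $x_0=1-\delta$ then $x_n=1-\delta^{1/2^n}$. Such towers of square roots arise whenever null recurrent components are nested, as they are in an iterated comb. If each component has one exit, one can recognize the values that equal $1$ and substitute them exactly. With several exits this is no longer possible. A component may terminate almost surely while its exit distribution is irrational.

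\medskip
{\bf Previous Work.}
Etessami and Yannakakis \cite{EY} proved the hardness result above, already for two exits, and showed that a decomposed Newton's method converges to the termination probabilities. Esparza, Kiefer and Luttenberger \cite{EKL} showed that it can need exponentially many iterations on systems like the one displayed.

Polynomial time algorithms in the Turing model are known for two important classes with unbounded recursion. Etessami, Stewart and Yannakakis \cite{ESY} treat $1$-exit RMCs, which correspond to branching processes. Stewart, Etessami and Yannakakis \cite{SEY}, building on \cite{EWY}, treat probabilistic one-counter automata, which correspond to QBDs. The general bound of \cite{SEY} is exponential in the nesting depth of the nonlinear strongly connected components, so it is not polynomial for undirected pushdown graphs. The algebraic equations for walks on free groups and on trees with finitely many cone types have been studied in depth \cite{Lal,NW}, with the aim of proving limit theorems.

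\medskip
{\bf Our Results.}
We show that the hardness does not persist. What matters is a property weaker than undirectedness: the chain should have a known subinvariant measure in which the mass of a state is a product of factors along its call stack. We call an RMC given with such a measure a \emph{measured} RMC. For measured RMCs we approximate all termination probabilities (Theorem~\ref{thm:main}) and decide almost sure termination (Corollary~\ref{cor:ast}) in polynomial time. The class contains the walks on undirected and Eulerian pushdown graphs. It also contains all branching processes and all QBDs with an irreducible phase process, so one algorithm covers these as well.

The algorithm has three steps.

1. We classify each component as \emph{conservative} or \emph{dissipative}, using only the measure and linear programming.

2. We perturb the two kinds differently. In a dissipative component, each transition kills the run with a small probability. An entropy argument shows that terminating runs spend little time there, so the error is small. In a conservative component, killing would be amplified by the tower of square roots. There we instead \emph{bypass} each call with a small probability, drawing its exit from the given measure. This preserves total flow, and a Dirichlet energy estimate shows that the error is linear in the perturbation, whatever the nesting depth.

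3. The perturbed RMC has at most exponential expected running time, and we solve it by rounded Newton iteration. This step uses the cone vector lemma of \cite{EKL} and the rounding argument of \cite{ESY}.

The energy estimates use standard tools of discrete potential theory \cite{LP}. Their usefulness for Eulerian chains is familiar from finite graph algorithms \cite{CKPPSV}. The shift technique for QBDs \cite{HMR} is an earlier way of using a known invariant vector to remove a singularity. We make no claim about RMCs in general, and we do not address the problem of finding a product measure. In all our applications it is immediate from the input.

Section~\ref{sec:def} gives definitions. Sections~\ref{sec:diss} and~\ref{sec:cons} analyze the two kinds of component. Section~\ref{sec:turing} gives the algorithm and Section~\ref{sec:app} the applications. Routine proofs are in the Appendix.

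\section{Definitions and Background}\label{sec:def}

An RMC $A$ consists of components $A_1,\dots,A_k$. Component $A_i$ has a finite set of \emph{nodes}, which contains disjoint sets $\En_i$ of \emph{entries} and $\Ex_i$ of \emph{exits}. It also has a finite set of \emph{boxes}. A box $b$ has a label $Y(b)\in\{1,\dots,k\}$, a \emph{call port} $(b,\en)$ for each $\en\in\En_{Y(b)}$, and a \emph{return port} $(b,\ex)$ for each $\ex\in\Ex_{Y(b)}$. Nodes and ports are called \emph{vertices}.

A \emph{tail} is a non-exit node or a return port. A \emph{head} is a non-entry node or a call port. For each tail $x$ and head $y$ of the same component there is a rational probability $p(x,y)\geq0$, and $\sum_y p(x,y)\leq1$. With the remaining probability the run \emph{fails}.

Each $A_i$ unfolds into a countable Markov chain $M_i$. A \emph{frame} is a sequence of boxes $\beta=b_1\cdots b_r$ with $b_1$ in $A_i$ and $b_{l+1}$ in $A_{Y(b_l)}$. Its \emph{type} is $Y(b_r)$, and the empty frame $\epsilon$ has type $i$. The states are the pairs $s=\st{\beta,x}$ with $x$ a vertex of the component given by the type of $\beta$. We put $|s|=|\beta|$. The kernel $P$ has the transitions
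\[
\st{\beta,x}\xrightarrow{p(x,y)}\st{\beta,y},\qquad
\st{\beta,(b,\en)}\xrightarrow{1}\st{\beta b,\en},\qquad
\st{\beta b,\ex}\xrightarrow{1}\st{\beta,(b,\ex)} .
\]
An \emph{edge} is a pair $(s,t)$ with $P(s,t)>0$. The states in $Z=\{\st{\epsilon,\ex}:\ex\in\Ex_i\}$ have no outgoing edges, and a run \emph{terminates} if it reaches $Z$. We write $q^*(x,\ex)$ for the probability of reaching $\st{\epsilon,\ex}$ from $\st{\epsilon,x}$.

\begin{defn}
A \emph{product measure} on $A$ assigns positive rationals $m(x)$ to the vertices and $\lambda_b$ to the boxes so that
\begin{equation}\label{eq:measure}
\sum_x m(x)p(x,y)\leq m(y)\ \text{ for every head } y,\qquad m(b,v)=\lambda_b\,m(v)\ \text{ for every port }(b,v).
\end{equation}
A \emph{measured RMC} is an RMC with a product measure. Its size $|A|$ is the binary encoding length of both.
\end{defn}

Put $\lambda(b_1\cdots b_r)=\lambda_{b_1}\cdots\lambda_{b_r}$, $\mu\st{\beta,x}=\lambda(\beta)m(x)$ and $w(s,t)=\mu(s)P(s,t)$. By (\ref{eq:measure}) we have $\mu P\leq\mu$. Hence both of the \emph{defects}
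\[
d^+(s)=\mu(s)-\sum_t w(s,t),\qquad d^-(t)=\mu(t)-\sum_s w(s,t)
\]
are nonnegative.

Let $n\geq2$ bound the number of vertices. Fix an integer $N\geq n$ with $\log N=O(|A|)$ such that all values of $p$, $m$ and $\lambda$ are multiples of $1/N$ and are at most $N$. We write
\[
a\lesssim b\quad\text{to mean}\quad a\leq N^{cn}\,b\ \text{ for an absolute constant } c .
\]
Thus $a\lesssim1$ says that $a$ is at most singly exponential in a polynomial of $|A|$.

Call $A$ \emph{connected} if every box has a port and, for every $i$, any two states in the frame $\epsilon$ of $M_i$ are joined by an undirected path through frames of length at most $n$.

\begin{prop}\label{prop:conn}
A measured RMC can be transformed in polynomial time into a connected one with the same vertices, transitions and nonzero termination probabilities.
\end{prop}

\textbf{\emph{From now on $A$ is a connected measured RMC.}} In particular it has at most $n$ components and at most $n$ boxes.

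Let $\Lambda_{ii'}$ be the sum of $\lambda_b$ over the boxes $b$ of $A_i$ with $Y(b)=i'$. The \emph{call graph} is the digraph of the matrix $\Lambda$. We write $\Lambda_C$ for the block of $\Lambda$ on a strongly connected component (SCC) $C$ of the call graph, and $\rho$ for spectral radius.

\begin{defn}
A component $A_i$ is \emph{defective} if it is at least one of the following:
\begin{itemize}
\item \emph{leaky}: some tail has $\sum_y p(x,y)<1$, or the inequality in (\ref{eq:measure}) is strict for some head;
\item \emph{unbalanced}: $m(\En_i)\neq m(\Ex_i)$;
\item \emph{expanding}: $i$ lies in an SCC $C$ with $\rho(\Lambda_C)>1$.
\end{itemize}
It is \emph{dissipative} if a defective component can be reached from it by zero or more edges of the call graph, and \emph{conservative} otherwise. A frame inherits these properties from its type.
\end{defn}

Conservative components call only conservative components. Equivalently, every prefix of a dissipative frame is dissipative. A conservative component with no exit also has no entry, so it is never called and never terminates. We delete such components.

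\begin{prop}\label{prop:class}
The components can be classified in polynomial time. If $\rho(\Lambda_C)>1$ for an SCC $C$, then there is a vector $v$ with $\Lambda_Cv\geq v+\one$ and $1\leq v_i\lesssim1$ for all $i\in C$.
\end{prop}

For a function $\phi$ on the states of $M_i$, let $\osc_\beta\phi$ be the maximum of $|\phi(s)-\phi(t)|$ over all states $s,t$ lying in frames $\beta\gamma$ with $|\gamma|\leq n$. For $\theta\in[\frac12,1]$ define the energy
\[
\cE_\theta(\phi)=\sum_{(s,t)}\theta^{|s|}\,w(s,t)\,(\phi(s)-\phi(t))^2 .
\]

\begin{lem}\label{lem:poincare}
$\sum_\beta\theta^{|\beta|}\lambda(\beta)(\osc_\beta\phi)^2\lesssim\cE_\theta(\phi)$.
\end{lem}

\section{An upper bound on the time spent in dissipative components}\label{sec:diss}

Let $D$ be the number of visits that a run makes to states in dissipative frames. A run that does not terminate may have $D=\infty$. The terminating runs, however, contribute little.

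\begin{thm}[\textbf{Main Theorem of Section~\ref{sec:diss}}]\label{thm:diss}
From every initial state $s_0=\st{\epsilon,x}$,
\[
\E\big[D\cdot\one_{\{\text{the run terminates}\}}\big]\lesssim1 .
\]
\end{thm}

We may assume $s_0\notin Z$. Fix an integer $R$, and call a run \emph{good} if it terminates without visiting a frame longer than $R$. By monotone convergence it suffices to bound the contribution of good runs, uniformly in $R$. Let $q$ be the probability that the run is good. We may assume $q>0$.

Let $f(s)$ be the expected number of visits to $s$, and $f(s,t)$ the expected number of traversals of $(s,t)$, where runs that are not good count as zero. In the chain killed on leaving the frames of length at most $R$, let $h(s)$ be the probability of terminating from $s$, and let $\mu(s)g(s)$ be the expected number of visits to $s$. The latter is finite whenever $h(s)>0$. By the Markov property,
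\[
f(s)=\mu(s)g(s)h(s),\qquad f(s,t)=w(s,t)g(s)h(t),
\]
where a product with a zero factor is zero. Define the finitely supported functions
\[
u(s)=\sqrt{f(s)/\mu(s)},\qquad u(s,t)=\sqrt{f(s,t)/w(s,t)},
\]
and the finite quantity
\[
\cH=\sum_{(s,t)}w(s,t)\Big[(u(s,t)-u(s))^2+(u(s,t)-u(t))^2\Big]+\sum_{s\notin Z}d^+(s)u(s)^2+\sum_t d^-(t)u(t)^2 .
\]
Since $\cE_1(u)\leq2\cH$, Lemma~\ref{lem:poincare} gives
\begin{equation}\label{eq:oscu}
\sum_\beta\lambda(\beta)(\osc_\beta u)^2\lesssim\cH .
\end{equation}
The quantity $\cH$ measures how much conditioning on a good run changes the transition probabilities, both forwards and backwards in time. We bound it by the usual comparison of Hellinger distance with relative entropy. Write $u_\beta$ for the maximum of $u$ on the states of the frame $\beta$.

\begin{lem}\label{lem:entropy}
$\cH\lesssim1$ and $u_\epsilon\lesssim1$.
\end{lem}

\begin{proof}
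From $\ln r\leq r-1$ with $r=\sqrt{b/a}$ we get
\begin{equation}\label{eq:hell}
(\sqrt a-\sqrt b)^2\leq a\ln(a/b)-a+b\qquad(a,b>0).
\end{equation}
This also holds for $a=0$ and $b\geq0$, with the logarithmic term read as $0$. Telescoping along good runs gives, for any function $\psi$ on the support of $f$,
\begin{equation}\label{eq:tele}
\sum_{(s,t)}f(s,t)(\psi(t)-\psi(s))=\sum_{z\in Z}f(z)\psi(z)-q\,\psi(s_0).
\end{equation}

First apply (\ref{eq:hell}) with $a=f(s,t)$ and $b=w(s,t)u(s)^2$. If $a>0$ then $a/b=h(t)/h(s)$. For fixed $s\notin Z$, the $a$'s sum to $f(s)$ and the $b$'s sum to $f(s)-d^+(s)u(s)^2$. Summing over $s$ and using (\ref{eq:tele}) with $\psi=\ln h$, we obtain
\[
\sum_{(s,t)}w(s,t)(u(s,t)-u(s))^2+\sum_{s\notin Z}d^+(s)u(s)^2\ \leq\ -q\ln q\ \leq\ 1 .
\]

Next apply (\ref{eq:hell}) with $a=f(s,t)$ and $b=w(s,t)u(t)^2$. If $a>0$ then $a/b=g(s)/g(t)$. For fixed $t$, the $a$'s sum to $f(t)-q\one_{t=s_0}$ and the $b$'s sum to $f(t)-d^-(t)u(t)^2$. Using (\ref{eq:tele}) with $\psi=-\ln g$, we obtain
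\[
\sum_{(s,t)}w(s,t)(u(s,t)-u(t))^2+\sum_td^-(t)u(t)^2\ \leq\ q+q\ln g(s_0)-\sum_{z\in Z}f(z)\ln g(z).
\]
Here $g(s_0)=u(s_0)^2/q$, so $q\ln g(s_0)\leq2u(s_0)+1$. For $z\in Z$ we have $g(z)=f(z)/\mu(z)$, so $-f(z)\ln g(z)\leq\mu(z)\leq N$. Adding the two estimates gives
\[
\cH\leq3+nN+2u_\epsilon .
\]
Any $z\in Z$ has $f(z)\leq1$ and so $u(z)\leq\sqrt N$. Hence $u_\epsilon\leq\sqrt N+\osc_\epsilon u\lesssim1+\sqrt\cH$ by (\ref{eq:oscu}). Thus $\cH\lesssim1+\sqrt\cH$, and both claims follow.
\end{proof}

So $u$ varies slowly. Each kind of defect prevents a slowly varying $u$ from being large.

\begin{lem}\label{lem:hardy}
$\sum_{\beta\ \mathrm{defective}}\lambda(\beta)u_\beta^2\lesssim1$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:entropy}, the sum in (\ref{eq:oscu}) is $\lesssim1$. We treat the three kinds of defect in turn.

\emph{Leaky frames.} Such a frame $\beta$ has a state $s$ with a defect that occurs in $\cH$ and is at least $\lambda(\beta)N^{-2}$. Since $u_\beta^2\leq2u(s)^2+2(\osc_\beta u)^2$, the sum over these frames is $\lesssim\cH$.

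\emph{Unbalanced frames.} The frame $\epsilon$ is covered by Lemma~\ref{lem:entropy}. If $\beta\neq\epsilon$, a good run visits the entries of $\beta$ exactly as often as its exits. So
\[
\sum_{\en}m(\en)\,u\st{\beta,\en}^2=\sum_{\ex}m(\ex)\,u\st{\beta,\ex}^2 .
\]
The total weights on the two sides are distinct multiples of $1/N$ and are at most $N^2$. Therefore the minimum of $u^2$ on the frame is at most $(1-N^{-3})u_\beta^2$. It follows that $u_\beta\leq2N^3\osc_\beta u$, and (\ref{eq:oscu}) applies.

\emph{Expanding frames.} Fix an SCC $C$ with $\rho(\Lambda_C)>1$. Take $v$ from Proposition~\ref{prop:class}, let $V=\max_iv_i$, and write $v_\beta$ for the entry of $v$ at the type of $\beta$. In the following sums, $\beta$ and $\beta b$ range over frames with type in $C$. Put $S=\sum_\beta\lambda(\beta)v_\beta u_\beta^2$, which is finite. Then
\[
\sum_{\beta,b}\lambda(\beta b)v_{\beta b}\,u_\beta^2\geq(1+1/V)\,S,\qquad
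\sum_{\beta,b}\lambda(\beta b)v_{\beta b}\,u_{\beta b}^2\leq S .
\]
We have $|u_\beta-u_{\beta b}|\leq\osc_\beta u$. By the triangle inequality in weighted $\ell^2$,
\[
\big(\sqrt{1+1/V}-1\big)\sqrt S\leq\Big(\sum_{\beta,b}\lambda(\beta b)v_{\beta b}(\osc_\beta u)^2\Big)^{1/2}\lesssim1 .
\]
Since $V\lesssim1$, this gives $S\lesssim1$. Finally, $v\geq\one$ and there are at most $n$ SCCs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diss}]
Each dissipative frame $\beta$ has a defective extension $\beta\gamma$ with $|\gamma|<n$. For it,
\[
\lambda(\beta)u_\beta^2\lesssim\lambda(\beta\gamma)u_{\beta\gamma}^2+\lambda(\beta)(\osc_\beta u)^2 .
\]
A given defective frame is used for at most $n$ frames $\beta$. By Lemmas~\ref{lem:entropy} and~\ref{lem:hardy} and by (\ref{eq:oscu}), the sum of $\lambda(\beta)u_\beta^2$ over dissipative frames is $\lesssim1$. The contribution of good runs to $\E[D]$ is the sum of $f(s)=\mu(s)u(s)^2$ over the states of these frames, which is at most $nN$ times as large.
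\end{proof}

\section{Bypassing calls in conservative components}\label{sec:cons}

Throughout this section $A_i$ is conservative, and hence so is every frame of $M_i$. For an exit $\ex$ of a conservative component $A_l$, put $\pi(\ex)=m(\ex)/m(\Ex_l)$.

Let $0<\eta\leq\frac12$ and $\theta=1-\eta$. The chain $M_i^\eta$, with kernel $P_\eta$, differs from $M_i$ only at call ports. From $\st{\beta,(b,\en)}$ it moves to $\st{\beta b,\en}$ with probability $\theta$, and directly to $\st{\beta,(b,\ex)}$ with probability $\eta\,\pi(\ex)$. Let $q_\eta$ denote its termination probabilities.

\begin{thm}[\textbf{Main Theorem of Section~\ref{sec:cons}}]\label{thm:cons}
Let $x$ be a vertex of $A_i$. From $\st{\epsilon,x}$ the chain $M_i^\eta$ terminates almost surely, after visiting $\lesssim\eta^{-n}$ states in expectation. Moreover, for every exit $\ex$,
\[
|q_\eta(x,\ex)-q^*(x,\ex)|\lesssim\eta .
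\]
In particular, $\sum_{\ex}q^*(x,\ex)=1$.
\end{thm}

We need three lemmas. The first two rest on the following inequality. If a substochastic kernel $P$ satisfies $\mu P\leq\mu$, and $\phi$ is finitely supported, then expanding the squares gives
\begin{equation}\label{eq:dirichlet}
\sum_{s,t}\mu(s)P(s,t)(\phi(s)-\phi(t))^2\leq2\sum_s\mu(s)\phi(s)^2-2\sum_{s,t}\mu(s)P(s,t)\phi(s)\phi(t).
\end{equation}

\begin{lem}\label{lem:h}
Let $h(s)$ be the probability that $M_i$ reaches a fixed subset of $Z$ from $s$. Then $\cE_1(h)\lesssim1$.
\end{lem}

\begin{proof}
Let $h_T(s)$ be the probability of doing so within $T$ steps. This function is finitely supported, and $h_T\leq Ph_T$ outside $Z$. By (\ref{eq:dirichlet}), $\cE_1(h_T)\leq2\mu(Z)\leq2nN$. Now let $T\to\infty$ and apply Fatou's lemma.
\end{proof}

Put $\mu_\eta(s)=\theta^{|s|}\mu(s)$. We claim that $\mu_\eta P_\eta\leq\mu_\eta$. This is clear at heads and at entries. At a return port $\st{\beta,(b,\ex)}$ the incoming mass is
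\[
\theta^{|\beta|}\lambda(\beta b)\big(\theta\,m(\ex)+\eta\,\pi(\ex)\,m(\En_{Y(b)})\big)=\mu_\eta\st{\beta,(b,\ex)},
\]
because $m(\En_{Y(b)})=m(\Ex_{Y(b)})$.

\begin{lem}\label{lem:g}
Let $\mu_\eta(s)g(s)$ be the expected number of visits to $s$ in $M_i^\eta$, started at $s_0=\st{\epsilon,x}$. Then $\sup_sg(s)\lesssim1$ and $\cE_\theta(g)\lesssim1$.
\end{lem}

\begin{proof}
Define $g_T$ in the same way, counting only the first $T$ states of the run. It is finitely supported and increases with $T$, and
\begin{equation}\label{eq:green}
\mu_\eta(t)g_{T+1}(t)=\one_{t=s_0}+\sum_s\mu_\eta(s)P_\eta(s,t)g_T(s).
\end{equation}
So the right side of (\ref{eq:dirichlet}), for $\mu_\eta$, $P_\eta$ and $g_T$, is at most $2g_T(s_0)$. As $P_\eta\geq P/2$, we get $\cE_\theta(g_T)\leq4g_T(s_0)$.

A state $z\in Z$ is visited at most once, so $g_T(z)\leq N$. By Lemma~\ref{lem:poincare},
\[
g_T(s_0)\leq N+\osc_\epsilon g_T\lesssim1+\sqrt{g_T(s_0)} .
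\]
Thus $g(s_0)\lesssim1$, and $\cE_\theta(g)\lesssim1$ by Fatou's lemma. Finally, induction on $T$ using (\ref{eq:green}) and $\mu_\eta P_\eta\leq\mu_\eta$ shows that $g_T(t)\leq g(s_0)$ for all $t$.
\end{proof}

The third lemma says that the bypass is correct on average over the entries.

\begin{lem}\label{lem:conserve}
For every exit $\ex$ of $A_i$, $\ \sum_{\en}m(\en)\,q^*(\en,\ex)=m(\ex)$.
\end{lem}

\begin{proof}
Let $\nu$ be the restriction of $\mu$ to the entries of the frame $\epsilon$. These states have no incoming edges, so $\nu+\mu P\leq\mu$, and hence $\sum_{r\geq0}\nu P^r\leq\mu$. Evaluating at $\st{\epsilon,\ex}$ gives the inequality ``$\leq$''. It remains to prove equality after summing over $\ex$.

We use induction over the SCCs of the call graph. Let $C$ be the SCC of $i$, and assume the lemma for all components outside $C$ that are reachable from $C$. Let $h(s)$ be the probability that $M_i$ terminates from $s$, and put
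\[
\Phi(\beta)=\lambda(\beta)\Big(\sum_{\ex}m(\ex)\,h\st{\beta,\ex}-\sum_{\en}m(\en)\,h\st{\beta,\en}\Big).
\]
We must show that $\Phi(\epsilon)=0$.

Sum $w(s,t)h(t)$ over the edges inside a frame $\beta$. Since $h=Ph$ outside $Z$, the result is the sum of $\mu h$ over the tails of $\beta$. Since $\beta$ is not leaky, it is also the sum of $\mu h$ over the heads of $\beta$. The nodes other than entries and exits cancel. Also $\mu h$ has the same value at a port $\st{\beta,(b,v)}$ as at $\st{\beta b,v}$. We obtain
\[
\Phi(\beta)=\sum_b\Phi(\beta b).
\]
If the type of $\beta$ is outside $C$, then $\Phi(\beta)=0$, by the induction hypothesis and the identity
\begin{equation}\label{eq:through}
h\st{\beta,\en}=\sum_{\ex}q^*(\en,\ex)\,h\st{\beta,\ex}.
\end{equation}
So for every $r$, $\Phi(\epsilon)$ is the sum of $\Phi(\beta)$ over the frames of length $r$ with type in $C$. No frame is unbalanced, so $|\Phi(\beta)|\leq nN\lambda(\beta)\osc_\beta h$. By Cauchy--Schwarz,
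\[
\Phi(\epsilon)^2\leq(nN)^2\,(\Lambda_C^r\one)_i\sum_{|\beta|=r}\lambda(\beta)(\osc_\beta h)^2 .
\]
The matrix $\Lambda_C$ has a positive eigenvector with eigenvalue $\rho(\Lambda_C)\leq1$, so its powers are bounded. The last sum tends to $0$ as $r\to\infty$, by Lemmas~\ref{lem:poincare} and~\ref{lem:h}. Hence $\Phi(\epsilon)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Let $\Lambda_0$ be the restriction of $\Lambda$ to the conservative components. Its eigenvalues lie in the closed unit disc, so $|\det(I-\theta\Lambda_0)|\geq\eta^n$. By Cramer's rule,
\[
\sum_s\mu_\eta(s)\leq nN\,\big((I-\theta\Lambda_0)^{-1}\one\big)_i\lesssim\eta^{-n}.
\]
With Lemma~\ref{lem:g}, this bounds the expected number of states visited. The chain cannot fail, so it terminates almost surely.

Let $h(s)$ be the probability that the \emph{original} chain $M_i$ reaches $\st{\epsilon,\ex}$ from $s$. Telescope $h$ along a run of $M_i^\eta$ and take expectations. This is justified because $h$ is bounded and the expected length is finite. We get
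\[
q_\eta(x,\ex)-q^*(x,\ex)=\sum_{s\notin Z}\mu_\eta(s)\,g(s)\,(P_\eta h-Ph)(s).
\]
Only call ports contribute. With $\bar h_{\beta b}=\sum_{\ex'}\pi(\ex')h\st{\beta b,\ex'}$, the call ports of the box $b$ in the frame $\beta$ contribute
\[
\eta\,\theta^{|\beta|}\lambda(\beta b)\sum_{\en}m(\en)\;g\st{\beta,(b,\en)}\,\big(\bar h_{\beta b}-h\st{\beta b,\en}\big).
\]
Identity (\ref{eq:through}) holds for this $h$ too. Together with Lemma~\ref{lem:conserve}, it gives
\[
\sum_{\en}m(\en)\big(\bar h_{\beta b}-h\st{\beta b,\en}\big)=0 .
\]
We may therefore subtract from $g$ its value at any fixed state of the frame $\beta$ without changing the contribution. Summing over $b$ and $\beta$,
\[
|q_\eta(x,\ex)-q^*(x,\ex)|\lesssim\eta\sum_\beta\theta^{|\beta|}\lambda(\beta)\,\osc_\beta g\,\osc_\beta h\lesssim\eta\sqrt{\cE_\theta(g)\,\cE_1(h)}\lesssim\eta .
\]
The second step uses Cauchy--Schwarz and Lemma~\ref{lem:poincare}, and the third uses Lemmas~\ref{lem:h} and~\ref{lem:g}. Letting $\eta\to0$ gives the last assertion of the theorem.
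\end{proof}

\section{Polynomial time in the Turing model}\label{sec:turing}

\begin{thm}[\textbf{Main Theorem of Section~\ref{sec:turing}}]\label{thm:main}
Given a measured RMC $A$ and an integer $j\geq1$, all termination probabilities $q^*(x,\ex)$ can be approximated within additive error $2^{-j}$ in time polynomial in $|A|$ and $j$.
\end{thm}

The following lemma does not need a measure. Its proof, in the Appendix, applies the arguments of \cite{EKL,ESY} to a cone vector obtained from running times.

\begin{lem}\label{lem:newton}
Suppose we are given an RMC and a number $T$ such that, from every state $\st{\epsilon,x}$, the expected number of states visited is at most $T$. Then its termination probabilities can be approximated within $2^{-j}$ in time polynomial in its size, $j$ and $\log T$.
\end{lem}

Fix $\kappa=N^{cn}$, where the absolute integer constant $c\geq1$ is large enough that $\kappa$ bounds the factors hidden in Theorems~\ref{thm:diss} and~\ref{thm:cons}.

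\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Propositions~\ref{prop:conn} and~\ref{prop:class}, and set
\[
\zeta=\frac{2^{-j}}{4\kappa},\qquad\eta=\frac{2^{-j}\zeta}{8n\kappa}.
\]

Obtain $A'$ from $A$ by multiplying every $p(x,y)$ in a dissipative component by $1-\zeta$. The probability of a terminating run is multiplied by a factor between $1-\zeta D$ and $1$. By Theorem~\ref{thm:diss}, each termination probability changes by at most $\zeta\kappa=2^{-j}/4$.

Obtain $A''$ from $A'$ by adding the bypass of Section~\ref{sec:cons} to every box that lies in a conservative component. To keep the format of an RMC, insert a new node before each call port and after each return port of such a box, and let the bypass connect the new nodes. Each new node stands for the port next to it. This at most doubles the lengths of runs.

We compare $A'$ and $A''$. For a start in a conservative component, the termination probabilities differ by at most $\kappa\eta$, by Theorem~\ref{thm:cons}. Consider a start in a dissipative component. Every visit to a dissipative tail causes failure with probability at least $\zeta$, so the expected number of such visits is at most $1/\zeta$. Apart from the initial state, every dissipative call port or exit is entered from a dissipative tail. Hence the expected number of calls made from dissipative frames is at most $2/\zeta$, and $\E[D]\leq3/\zeta$.

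Regard each call from a dissipative frame to a conservative component as a single step that draws an exit. By Theorem~\ref{thm:cons}, such a call returns almost surely in both RMCs, and the two exit distributions have total variation distance at most $n\kappa\eta$. Couple the two chains until they first draw different exits. This shows that their termination probabilities differ by at most $2n\kappa\eta/\zeta=2^{-j}/4$.

The same counts, with Theorem~\ref{thm:cons}, show that $A''$ satisfies the hypothesis of Lemma~\ref{lem:newton} with $T=O(\kappa\eta^{-n}/\zeta)$. Both $\log T$ and the size of $A''$ are polynomial in $|A|$ and $j$. Approximating the termination probabilities of $A''$ within $2^{-j-1}$ completes the algorithm.
\end{proof}

\begin{cor}\label{cor:ast}
Given a measured RMC and a vertex $x_0$, one can decide in polynomial time whether the run from $\st{\epsilon,x_0}$ terminates almost surely.
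\end{cor}

\begin{proof}
Let $W$ be the set of vertices that occur in states reachable from $\st{\epsilon,x_0}$. It is computable in polynomial time by standard reachability analysis \cite{EY}. If a tail in $W$ can fail, the answer is no, so assume that none can. Let
\[
\delta=\max_{x\in W}\Big(1-\sum_{\ex}q^*(x,\ex)\Big).
\]
The answer is yes exactly when $\delta=0$. With $L=5\kappa^2$, we show that $\delta=0$ or $\delta>1/(2L)$. Theorem~\ref{thm:main} then distinguishes the two cases.

Suppose $0<\delta\leq1/(2L)$. Start at any $\st{\epsilon,y}$ with $y\in W$. Let $X_1,X_2,\dots$ be the successive states visited in dissipative frames, and let $H_t=|X_t|+1$ be the number of frames open at $X_t$. All these frames are dissipative, so $H_t\leq t$. To terminate from $X_t$, the run must leave them one after another, starting each time from a vertex of $W$. So it fails to terminate from $X_t$ with probability at most $H_t\delta$, which is at most $\frac12$ for $t\leq L$. By Theorem~\ref{thm:diss},
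\begin{equation}\label{eq:trunc}
\E[\min(D,L)]=\sum_{t\leq L}\Pr(D\geq t)\leq2\sum_{t\leq L}\Pr(D\geq t\text{ and termination})\leq2\kappa .
\end{equation}

Now start at a vertex that attains $\delta$. Conservative calls return almost surely, so almost every non-terminating run has $D=\infty$. Thus $\delta\leq\delta\,\E[H_t\one_{D\geq t}]$ for every $t$. Summing over $t\leq L$ gives
\[
L\leq\E\Big[\sum_{t\leq\min(D,L)}H_t\Big].
\]
The inner sum counts the pairs consisting of an index $t\leq\min(D,L)$ and an invocation of a dissipative component that is open at $X_t$, the initial invocation included. Each such invocation begins with one of the states $X_t$, so by (\ref{eq:trunc}) their expected number is at most $2\kappa$. Given the past, each contributes at most $2\kappa$ in expectation, again by (\ref{eq:trunc}). Hence $L\leq4\kappa^2$, a contradiction.
\end{proof}

\section{Application to random walks on pushdown graphs}\label{sec:app}

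A \emph{weighted pushdown graph} is presented by finitely many types, one of which is the root. A type $a$ has a finite vertex set $V_a$, directed edges inside $V_a$, and finitely many \emph{slots}. A slot $b$ has a type $Y(b)$, a multiplier $\lambda_b$, and directed edges in either direction between $V_a$ and a copy of $V_{Y(b)}$. All multipliers and edge weights are positive rationals.

The graph has one \emph{bag}, a copy of the appropriate $V_a$, for each sequence $\beta$ of slots starting at the root. The edges inside the bag $\beta$, and those between $\beta$ and $\beta b$, have their given weights multiplied by $\lambda(\beta)$. A vertex is specified by its sequence $\beta$ and its name in the bag. The configuration graph of a pushdown automaton has this form, with the stack symbols as slots and all multipliers equal to $1$.

The \emph{random walk} chooses an outgoing edge with probability proportional to its weight. The graph is \emph{Eulerian} if at every vertex the incoming and outgoing weights are equal and positive. Every undirected graph without isolated vertices is Eulerian.

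\begin{thm}\label{thm:walk}
Given an Eulerian weighted pushdown graph, a vertex $o$, a finite set $U$ of vertices and an integer $j\geq1$, the following can be done in time polynomial in $j$ and the input size.
\begin{enumerate}
\item For each $v\in U$, approximate within $2^{-j}$ the probability that the walk from $o$ reaches $U$ and first does so at $v$.
\item Approximate within $2^{-j}$ the probability that the walk returns to $o$.
\item Decide whether $U$ is reached almost surely, and whether $o$ is recurrent.
\end{enumerate}
\end{thm}

\begin{proof}
Merge the bags on the way from the root to $o$ and to the vertices of $U$ into a new root bag. The presentation grows polynomially.

Build an RMC with one component for the root and one for each slot $b$. The component for $b$ has the nodes $V_{Y(b)}$, an entry for each edge coming from the parent bag, and an exit for each edge going to the parent bag. For each slot $b'$ of $Y(b)$ it has a box with multiplier $\lambda_{b'}$ that calls the component for $b'$. The root component is built in the same way, with no parent.

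The nodes of a bag carry the transition probabilities of the walk. An edge to the parent leads to its exit, and an edge to a child leads to its call port. From an entry or a return port, the run moves with probability $1$ to the endpoint of the corresponding edge.

Let $m$ at a bag node be its outgoing weight, and let $m$ at an entry, exit or port be the weight of its edge. In each case divide by $\lambda(\beta)$, where $\beta$ is the bag. The result depends only on the last slot of $\beta$. The Eulerian condition gives (\ref{eq:measure}) with equality.

Finally, delete the transitions out of $U$ and make its vertices exits of the root component. This preserves (\ref{eq:measure}). The hitting probabilities of $U$ are now termination probabilities, so Theorem~\ref{thm:main} and Corollary~\ref{cor:ast} apply. For returns to $o$, take $U=\{o\}$ and start from each out-neighbour of $o$.
\end{proof}

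We close with three further classes covered by these results.

\emph{Free groups.} Consider any finitely supported rational step distribution on a free group, not necessarily symmetric. Subdivide each step into single letters, and give each new edge the probability of the step as its weight. Use one bag per group element, with the last letter of the element as its type. This is an Eulerian weighted pushdown graph, of size polynomial in the description of the steps.

\emph{Branching processes.} Consider equations $x_i=\sum_rp_r\prod_lx_{i(r,l)}$ with $p_r>0$ and $\sum_rp_r\leq1$. Give $A_i$ one entry and one exit, both of measure $1$. Represent the $r$th monomial by a chain of boxes with multiplier $p_r$, entered with probability $p_r$. This is a measured RMC, so Theorem~\ref{thm:main} contains the approximation theorem of \cite{ESY}.

\emph{QBDs.} Let $Q_{-1},Q_0,Q_1$ be the phase matrices for a level change of $-1,0,1$. Suppose their sum is irreducible and stochastic, with stationary vector $\sigma$. Use one component, with one node per phase and one box of multiplier $1$. Give the phase nodes, the entries and the exits the measures $\sigma$, $\sigma Q_1$ and $\sigma Q_{-1}$, omitting entries and exits of measure zero. Then (\ref{eq:measure}) holds, and we recover this case of \cite{SEY}.

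\appendix
\section{Proofs omitted from Sections \ref{sec:def} and \ref{sec:turing}}

\subsection{Proof of Proposition \ref{prop:conn}}

For vertices $x,y$ of the same component, write $x\sim_ry$ if $\st{\epsilon,x}$ and $\st{\epsilon,y}$ are joined by an undirected path through frames of length at most $r$. The relation $\sim_{r+1}$ is the least equivalence relation that contains the pairs with $p(x,y)>0$ and the pairs $((b,v),(b,v'))$ with $v\sim_rv'$. These relations increase with $r$, and they are constant once two consecutive ones agree. Every strict increase lowers the number of classes. So they are constant from $r=n$ on, and $\sim_n$ is computable in polynomial time.

Make each class of $\sim_n$ a component. Replace each box $b$ by one box for each class of $A_{Y(b)}$ that contains an entry or an exit, keeping the multiplier $\lambda_b$. The ports of a new box lie in a single class, so the result is a measured RMC. Runs and undirected paths starting in the frame $\epsilon$ are unchanged, apart from the names of boxes. Hence the new RMC is connected and has the same nonzero termination probabilities. \qed

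\subsection{Proof of Proposition \ref{prop:class}}

Leaky and unbalanced components are recognized directly. For an SCC $C$, consider the polyhedron $\{v:v\geq\one,\ \Lambda_Cv\geq v+\one\}$. If $\rho(\Lambda_C)>1$, it contains a large multiple of the positive Perron eigenvector. Conversely, any point of it satisfies $\Lambda_Cv\geq(1+1/\max_iv_i)v$, which implies $\rho(\Lambda_C)>1$. So linear programming identifies the expanding components, and reachability in the call graph completes the classification.

If the polyhedron is nonempty, it has a vertex. After multiplication by $N$, its constraints have integer coefficients of absolute value at most $N^3$. By Cramer's rule, the entries of a vertex are at most $n!\,N^{3n}\lesssim1$. \qed

\subsection{Proof of Lemma \ref{lem:poincare}}

Let $U_\beta$ be the set of edges with both ends in frames $\beta\gamma$ with $|\gamma|\leq2n$. The states of any one frame are joined to each other through frames at most $n$ deeper. Every frame is joined to each of its children, because every box has a port. So any two of the states that define $\osc_\beta\phi$ are joined by a simple undirected path in $U_\beta$. Such a path has at most $n^{2n+2}$ edges. By Cauchy--Schwarz,
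\[
(\osc_\beta\phi)^2\leq n^{2n+2}\sum_{(s,t)\in U_\beta}(\phi(s)-\phi(t))^2 .
\]
Each $(s,t)\in U_\beta$ satisfies $\theta^{|s|}w(s,t)\geq(2N)^{-2n-2}\,\theta^{|\beta|}\lambda(\beta)$. Each edge belongs to at most $2n+1$ of the sets $U_\beta$. Summing over $\beta$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem:newton}}

Here $n$ denotes the number of vertices of the given RMC. By the Markov property, $q^*$ solves the following system $z=F(z)$, where $x$ ranges over the tails:
\[
z_{\ex',\ex}=\one_{\ex'=\ex},\qquad
z_{x,\ex}=\sum_yp(x,y)\,z_{y,\ex},\qquad
z_{(b,\en),\ex}=\sum_{\ex'}z_{\en,\ex'}\,z_{(b,\ex'),\ex}.
\]
Let $B(z)$ be the Jacobian of $F$. For $z\geq0$ it is nonnegative and monotone in $z$.

Let $\tau_x\leq T$ be the expected number of states visited from $\st{\epsilon,x}$. Then $\tau=\one+K\tau$, where the nonnegative matrix $K$ is given by
\[
(Kv)_{\ex}=0,\qquad(Kv)_x=\sum_yp(x,y)v_y,\qquad(Kv)_{(b,\en)}=v_{\en}+\sum_{\ex'}q^*(\en,\ex')\,v_{(b,\ex')}.
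\]
Hence $\sum_{r\geq0}K^r\one\leq\tau$. For $z\geq0$, let $\Sigma z$ be the vector of sums $\sum_{\ex}z_{x,\ex}$. Since $\Sigma q^*\leq\one$, we have $\Sigma B(q^*)z\leq K\Sigma z$. Therefore the series $d=\sum_{r\geq0}B(q^*)^r\one$ converges, and
\[
\one\leq d\leq nT\one,\qquad B(q^*)d\leq d .
\]
In particular $\rho(B(q^*))<1$. So for $0\leq z\leq q^*$, the inverse $(I-B(z))^{-1}$ exists and is nonnegative.

For such $z$, let $\mathcal N(z)=z+(I-B(z))^{-1}(F(z)-z)$ be the Newton iterate. As $F$ is quadratic, $F(q^*)-F(z)=\frac12(B(q^*)+B(z))(q^*-z)$, which rearranges to
\[
q^*-\mathcal N(z)=\tfrac12(I-B(z))^{-1}\big(B(q^*)-B(z)\big)(q^*-z).
\]
All factors on the right are nonnegative, so $\mathcal N(z)\leq q^*$. Also $(B(q^*)-B(z))d\leq(I-B(z))d$. So $q^*-z\leq\alpha d$ implies $q^*-\mathcal N(z)\leq\frac\alpha2d$, which is Lemma 5.4 of \cite{EKL}.

Start at $z=0$, where $\alpha=1$ is valid. As in \cite{ESY}, after each Newton step round every coordinate down to a multiple of $2^{-\ell}$ and replace negative coordinates by $0$. The iterates stay between $0$ and $q^*$. Because $d\geq\one$, each step replaces $\alpha$ by at most $\alpha/2+2^{-\ell}$. After $\ell$ steps we have $\alpha\leq3\cdot2^{-\ell}$, so the error is at most $3nT2^{-\ell}$. Take $\ell=j+\lceil\log_2(3nT)\rceil$. Each step solves one rational linear system of polynomial bit size. \qed

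\end{document}
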